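\documentclass{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{se}[thm]{}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Art}{\mathsf{Art}_k}
\newcommand{\ps}[1]{[\![#1]\!]}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\newcommand{\id}{\mathrm{id}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title[Universal deformations by averaging]{Why do most weakly ramified group actions\\ have a universal deformation?}
\author{Claude}
\date{Autonomous unpublished manuscript}

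\begin{abstract}
\noindent Let a finite group $G$ act with weak ramification on $k\ps{t}$, where $k$ is a perfect field of characteristic $p>0$. Byszewski and Cornelissen showed that the deformation functor of the action is pro-representable except when $p=2$ and $G$ is $\Z/2$ or $(\Z/2)^2$, and that in equal characteristic only $\Z/2$ is exceptional.

We give a short proof that requires no knowledge of versal deformations. It rests on an averaging formula, which turns the trace of a vector field into an automorphism of any given lift of the action.
\end{abstract}

\maketitle

\section*{Introduction}

A versal deformation is universal when infinitesimal automorphisms can always be lifted. For a curve of genus at least two there are no such automorphisms, and for an absolutely irreducible linear representation there are only scalars. A finite group action on a formal disc has an infinite-dimensional group of them, and so its universality has been studied by other means. In this note we show that, for a weakly ramified action, a single formula lifts the automorphisms in all but at most two directions. The remaining directions are handled by short calculations with $2\times 2$ matrices.

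We begin with notation. Let $k$ be a perfect field of characteristic $p>0$, with ring of Witt vectors $W$. Let $\Art$ be the category of local artinian $W$-algebras $(A,\m_A)$ with residue field $k$. Put $\Gamma_A=\Aut_A A\ps{t}$ and $\Gamma_{A,k}=\ker(\Gamma_A\to\Gamma_k)$. Fix a finite group $G$ and an injective homomorphism $\rho\colon G\to\Gamma_k$. A \emph{lift} of $\rho$ to $A$ is a homomorphism $r\colon G\to\Gamma_A$, $g\mapsto r_g$, that reduces to $\rho$. Lifts are \emph{equivalent} if they are conjugate under $\Gamma_{A,k}$. The functor
$$D_\rho\colon\Art\to\mathsf{Sets}$$
sends $A$ to the set of equivalence classes of lifts to $A$, and $D_\rho/p$ is its restriction to $k$-algebras. The ramification groups are
$$G_i=\{g\in G : \ord_t(\rho_g(t)-t)>i\}\qquad(i\geq1),$$
and $\rho$ is \emph{weakly ramified} if $G_2$ is trivial. By Nakajima \cite{Nakajima}, this includes all local actions that come from ordinary curves.

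The functor $D_\rho$ always has a versal hull \cite{BM}. For weakly ramified $\rho$, the hulls were computed by Bertin and M\'ezard \cite{BM}, Cornelissen and Kato \cite{CK}, and Cornelissen and M\'ezard \cite{CM}. Byszewski and Cornelissen \cite{BC} then obtained the two theorems that we reprove here.

\begin{introthm}\label{one}
Suppose that $\rho$ is weakly ramified. Then $D_\rho$ fails to be pro-representable exactly when $p=2$ and $G$ is isomorphic to $\Z/2$ or $(\Z/2)^2$.
\end{introthm}

\begin{introthm}\label{two}
Suppose that $\rho$ is weakly ramified. Then $D_\rho/p$ fails to be pro-representable exactly when $p=2$ and $G$ is isomorphic to $\Z/2$.
\end{introthm}

In particular, both answers depend only on $p$ and the abstract group $G$.

The proof in \cite{BC}, which is the only one we know of, goes through the list of versal families and corrects it in several places. For each family it shows that different parameters give inequivalent lifts, by adjoining a fixed point and replacing a conjugating power series with a matrix. Later, Byszewski \cite{B} gave a general argument for the passage from $G_1$ to $G$, and one action that is not weakly ramified was treated in \cite{BCK}, again starting from its versal family.

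We lift automorphisms instead. This route is mentioned at the end of \cite{BC}, where the property to be checked is called {\bf P2} and is left as a difficult problem. It amounts to integrating $G$-invariant vector fields, and there is no exponential to do so. Our substitute is roughly the following. For any series $F$, the function
$$\sum_{g\in G}\frac{F(r_g(x))}{r_g(y)-r_g(x)}$$
is invariant under the diagonal action of $G$ and has at most a simple pole along $x=y$. For nilpotent $\varepsilon$, the locus where it ``equals $1/\varepsilon$'' is an invariant curve close to the diagonal, hence the graph of an automorphism that commutes with $r$. Proposition \ref{trace} makes this precise: every vector field that is a trace can be integrated. In the pro-representable cases, at most the single field $t^2\,d/dt$ is left over.

Besides basic facts on local fields and group algebras, the proof uses only Schlessinger's criterion and the finite-dimensionality of the tangent space of $D_\rho$. It is complete at the end of Section \ref{positive}. A last section compares it with the earlier proof and answers a question about conjugacy from \cite{BC}.

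\section{Centralizers and vector fields over the category $\Art$}\label{general}

In this section, the ramification of $\rho$ is arbitrary.

\begin{se}
We view $\Gamma_A$ as the group, under composition, of all $\gamma\in A\ps{t}$ with $\gamma(0)\in\m_A$ and $\gamma'(0)\in A^*$. The series $\gamma$ corresponds to the automorphism $f\mapsto f\circ\gamma^{-1}$. Thus $\Gamma_{A,k}=t+\m_A\ps{t}$.

Let $\Theta=k\ps{t}$ be the space of vector fields, where $f$ stands for $f\,d/dt$. It carries a right action of $G$ and a trace map,
$$f^g=\frac{f\circ\rho_g}{\rho_g'},\qquad \Tr f=\sum_{g\in G}f^g.$$
Let $I\subseteq\m_A$ be an ideal with $\m_AI=0$, so that $I\ps{t}=I\otimes_k\Theta$. For $\delta,\delta_1,\delta_2\in I\otimes_k\Theta$ and any $\gamma\in\Gamma_A$ that reduces to $\rho_g$, Taylor expansion gives
\begin{equation}\label{taylor}
(t+\delta_1)\circ(t+\delta_2)=t+\delta_1+\delta_2,\qquad
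\gamma^{-1}\circ(t+\delta)\circ\gamma=t+\delta^g.
\end{equation}
\end{se}

\begin{df}
For a lift $r$ to $A$, let $Z(r)$ be the centralizer of $r(G)$ in $\Gamma_{A,k}$. An invariant field $\theta\in\Theta^G$ is \emph{integrable along $r$} if for every $\varepsilon\in\m_A$ there is a $\gamma\in Z(r)$ with
$$\gamma\equiv t+\varepsilon\theta\pmod{\varepsilon\m_A}.$$
\end{df}

By (\ref{taylor}), applied over $A/\varepsilon\m_A$, the fields integrable along $r$ form a $k$-subspace of $\Theta^G$ that depends only on the equivalence class of $r$. We now restate the usual criterion for pro-representability in these terms.

\begin{prop}\label{criterion}
The following are equivalent:
\begin{enumerate}
\item[\textup{(i)}] $D_\rho$ is pro-representable;
\item[\textup{(ii)}] $Z(r)\to Z(r|_B)$ is onto for every surjection $A\to B$ in $\Art$ and every lift $r$ to $A$;
\item[\textup{(iii)}] every $\theta\in\Theta^G$ is integrable along every lift.
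\end{enumerate}
The same holds for $D_\rho/p$, with all rings required to be $k$-algebras.
\end{prop}

\begin{proof}
The equivalence of (i) and (ii) is standard. The tangent space of $D=D_\rho$ is finite-dimensional \cite{BM}. So by Schlessinger's criterion \cite[Theorem 2.11]{Schlessinger}, (i) holds if and only if
$$D(A_1\times_BA_2)\to D(A_1)\times_{D(B)}D(A_2)$$
is bijective whenever $A_1\to B$ is onto. As $\Gamma_{A_1,k}\to\Gamma_{B,k}$ is onto, any point of the target is represented by lifts $r^1,r^2$ with the same image $r^0$ over $B$. The fibre over this point is the set of double cosets $Z(r^2)\backslash Z(r^0)/Z(r^1)$: given $z\in Z(r^0)$, one lifts it to $\eta\in\Gamma_{A_1,k}$ and glues $\eta r^1\eta^{-1}$ to $r^2$. If (ii) holds, there is just one double coset. For the converse, take $A_1=A_2=A$ and $r^1=r^2=r$; the double coset of the identity is then the image of $Z(r)$.

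Assume (ii). For $\theta\in\Theta^G$, the series $t+\varepsilon\theta$ centralizes $r$ over $A/\varepsilon\m_A$ by (\ref{taylor}). Lifting it to $Z(r)$ gives (iii).

Assume (iii), and let $z\in Z(r|_B)$ satisfy $z\equiv t\bmod\m_B^n$ for some $n\geq1$. Choose $\varepsilon_i\in\m_A^n$ that map to a basis of $\m_B^n/\m_B^{n+1}$, and write $z\equiv t+\sum\varepsilon_i\theta_i\bmod\m_B^{n+1}$. The $\theta_i$ are invariant by (\ref{taylor}), so there are $\gamma_i\in Z(r)$ with $\gamma_i\equiv t+\varepsilon_i\theta_i\bmod\m_A^{n+1}$. Dividing $z$ by the image of their product makes it congruent to $t$ modulo $\m_B^{n+1}$. Since $\m_B$ is nilpotent, (ii) follows.

All the rings constructed in this proof are $k$-algebras if the given ones are.
\end{proof}

The next proposition is the main step.

\begin{prop}\label{trace}
For every $f\in\Theta$, the field $\Tr f$ is integrable along every lift $r$.
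\end{prop}

\begin{proof}
For $h\in\Gamma_A$, consider the divided difference
$$h[x,y]=\frac{h(y)-h(x)}{y-x}\in A\ps{x,y}.$$
It is a unit, since $h[x,x]=h'(x)$, and it obeys the chain rule $(h_1\circ h)[x,y]=h_1[h(x),h(y)]\cdot h[x,y]$. Lift $f$ to $F\in A\ps{t}$ and put
$$K(x,y)=\sum_{g\in G}\frac{F(r_g(x))}{r_g[x,y]}\in A\ps{x,y}.$$
Then $K(t,t)$ reduces to $\Tr f$, and the chain rule gives
\begin{equation}\label{kernel}
K(h(x),h(y))=h[x,y]\,K(x,y)\qquad\text{for all }h\in r(G).
\end{equation}

Let $\varepsilon\in\m_A$. The map $T(\gamma)=t+\varepsilon K(t,\gamma(t))$ sends $\Gamma_{A,k}$ to itself, and $T(\gamma_1)-T(\gamma_2)$ is divisible by $\varepsilon(\gamma_1-\gamma_2)$. As $\varepsilon$ is nilpotent, some iterate of $T$ is constant. Hence $T$ has a unique fixed point $\gamma$, and $\gamma\equiv t+\varepsilon\Tr f\bmod\varepsilon\m_A$.

For $h\in r(G)$, multiply the equation $\gamma(t)-t=\varepsilon K(t,\gamma(t))$ by $h[t,\gamma(t)]$. By (\ref{kernel}), the result is
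$$h(\gamma(t))-h(t)=\varepsilon K\big(h(t),h(\gamma(t))\big).$$
Substituting $h^{-1}(t)$ for $t$ shows that $h\gamma h^{-1}$ is also a fixed point of $T$. So $h\gamma h^{-1}=\gamma$, and $\gamma\in Z(r)$.
\end{proof}

\section{Vector fields and homographies for a weakly ramified action}

From now on, $\rho$ is weakly ramified. Put $P=G_1$ and $q=|P|$. The coefficient of $t$ embeds $G/P$ in $k^*$, and the coefficient of $t^2$ embeds $P$ in the additive group of $k$. So $P$ is an elementary abelian $p$-group of index prime to $p$. It follows that a $k[G]$-module that is free over $k[P]$ is projective over $k[G]$. Such a module is also injective, its $H^1$ vanishes, and all its invariants are traces.

The following lemma is known from the work of Ullom \cite{Ullom} and K\"ock \cite{Kock}, and the normal form that we deduce from it is in \cite{CK,CK2}. We include the short proofs.

\begin{lem}\label{free}
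The ideal $\n=tk\ps{t}$, with $P$ acting by substitution, is a free $k[P]$-module.
\end{lem}

\begin{proof}
Write $k\ps{t}^P=k\ps{\pi}$, where $\ord_t\pi=q$. As $G_2$ is trivial, the different $\mathfrak{D}$ of $k\ps{t}$ over $k\ps{\pi}$ is $\n^{2q-2}$ \cite[IV, Proposition 4]{Serre}. Thus $\n\not\subseteq\pi^2\mathfrak{D}^{-1}=\n^2$. By \cite[III, Proposition 7]{Serre}, there is a $w\in\n$ such that the sum of its $P$-conjugates is not in $\pi^2k\ps{\pi}=\pi\n\cap k\ps{\pi}$.

Hence the module map $k[P]\to\n/\pi\n$ with $1\mapsto w$ does not kill $\sum_{g\in P}g$. That element lies in every nonzero ideal of $k[P]$, so the map is injective. It is bijective because both sides have dimension $q$. By Nakayama's lemma, the conjugates of $w$ form a basis of the free $k\ps{\pi}$-module $\n$.
\end{proof}

\begin{se}\label{normal}
By the lemma, $\n$ is an injective $k[G]$-module, so it has a $G$-stable complement in $t^{-1}k\ps{t}/k$. This is a line, spanned by the class of a series $s$ with a simple pole. Thus $s\circ\rho_g=\zeta_gs+u_g$ with $\zeta_g\in k^*$ and $u_g\in k$. A change of coordinate lifts to $W$ and so does not affect $D_\rho$. Taking $1/s$ as the new coordinate, we may therefore assume that
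$$\rho_g(t)=\frac{t}{\zeta_g+u_gt}.$$
Here $P=\{g:\zeta_g=1\}$, and $g\mapsto u_g$ is an additive embedding of $P$ in $k$. By rescaling $t$, we can make any one nonzero $u_g$ equal to $1$.

If $q=2$, then $G=P$. Indeed, $P$ is then central, and $s\mapsto\zeta s+u$ commutes with a nontrivial translation only if $\zeta=1$.
\end{se}

\begin{lem}\label{fields}
Let $\g=k+kt+kt^2$. Then $\Theta=\g\oplus t^2\n$ as $G$-modules, and the summand $t^2\n$ is projective. Moreover:
\begin{enumerate}
\item[\textup{(i)}] if $q=1$ or $G\neq P$, then $\Theta^G=\Tr\Theta$;
\item[\textup{(ii)}] if $G=P$ and $q>2$, then $\Theta^G=kt^2+\Tr\Theta$.
\end{enumerate}
\end{lem}

\begin{proof}
The formula $(t^i)^g=\zeta_g^{-1}t^i(\zeta_g+u_gt)^{2-i}$ shows that both summands are stable. It also shows that the field $t^2$ is fixed by $P$, so $t^2\n\cong\n$ as $P$-modules. By Lemma \ref{free}, $t^2\n$ is projective over $k[G]$, and therefore $\Theta^G=\g^G+\Tr\Theta$.

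If $q=1$, then $|G|$ is invertible in $k$ and every invariant is a trace. In all other cases of (i) and (ii) we have $q>2$, by \ref{normal}. For $f=b_0+b_1t+b_2t^2$ and $g\in P$, the coefficient of $t^2$ in $f^g-f$ is $b_0u_g^2+b_1u_g$. If it vanishes for $q>2$ values of $u_g$, then $b_0=b_1=0$. So $\g^P=kt^2$. Finally, $(t^2)^g=\zeta_g^{-1}t^2$, so $\g^G=0$ if $G\neq P$.
\end{proof}

\begin{se}\label{homographies}
A \emph{homography} over $A$ is a series $(at+b)/(ct+d)$ with $a,d\in A^*$, $b\in\m_A$ and $c\in A$. It determines its matrix $\big(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\big)$ up to a unit. Homographies form a subgroup of $\Gamma_A$, and they lift along surjections of rings.

For $I$ and $\delta$ as in (\ref{taylor}), the series $t+\delta$ is a homography if and only if $\delta\in I\otimes_k\g$. Indeed, the homographies congruent to $t$ modulo $I$ are the series
$$\frac{(1+a)t+b}{ct+1}=t+b+at-ct^2\qquad(a,b,c\in I).$$
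\end{se}

\begin{lem}\label{linear}
Every lift is equivalent to a lift by homographies.
\end{lem}

\begin{proof}
We use induction on the length of $A$; the case $A=k$ is \ref{normal}. Choose a nonzero $\varepsilon\in\m_A$ with $\varepsilon\m_A=0$. We may assume that $r$ consists of homographies modulo $\varepsilon$. By \ref{homographies}, we can write $r_g=m_g\circ(t+\varepsilon c_g)$ with $m_g$ a homography and $c_g\in t^2\n$. By (\ref{taylor}), the relation $r_{gh}=r_gr_h$ becomes
$$m_{gh}^{-1}m_gm_h=t+\varepsilon(c_{gh}-c_g^h-c_h).$$
The left side is a homography, so $c_{gh}-c_g^h-c_h\in\g\cap t^2\n=0$. Since $H^1(G,t^2\n)=0$, there is an $f$ with $c_g=f^g-f$ for all $g$. With $\eta=t+\varepsilon f$, we get $\eta^{-1}r_g\eta=r_g\circ(t+\varepsilon(f-f^g))=m_g$.
\end{proof}

\begin{rem}
In \cite[\S2]{CM}, this statement is observed as a consequence of the computation of all the versal families, and the authors note that they have no direct proof in general.
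\end{rem}

\section{The non-pro-representable cases}\label{negative}

By Proposition \ref{criterion}, it is enough to find one invariant field that is not integrable along one lift. In both cases the obstruction is seen at fixed points.

\begin{prop}
If $p=2$ and $G\cong\Z/2$, then neither $D_\rho$ nor $D_\rho/2$ is pro-representable.
\end{prop}

\begin{proof}
We may assume that the generator acts by $\sigma(t)=t/(1+t)$. The field $1+t$ is invariant. Take the constant lift to $k[\varepsilon]/\varepsilon^3$, and suppose that $\gamma\equiv t+\varepsilon(1+t)\bmod\varepsilon^2$ commutes with $\sigma$. As $\sigma$ fixes $0$, it fixes $c=\gamma(0)$, which means that $c^2=0$. But $c\equiv\varepsilon\bmod\varepsilon^2$, so $c^2=\varepsilon^2\neq0$.
\end{proof}

\begin{prop}
If $p=2$ and $G\cong(\Z/2)^2$, then $D_\rho$ is not pro-representable.
\end{prop}

\begin{proof}
We may assume that the generators act by $t/(1+t)$ and $t/(1+\bar ut)$, where $\bar u$ is the reduction of some $u\in W^*$. Following \cite{CM}, we lift them to
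$$\sigma(t)=\frac{t}{t-1},\qquad\tau(t)=\frac{t-2}{ut-1},\qquad\text{so that}\quad\sigma\tau(t)=\frac{t-2}{(1-u)t-1}.$$
The three matrices have trace zero, so $\sigma$, $\tau$ and $\sigma\tau$ are involutions. They define a lift of $\rho$ to $A=W[\varepsilon]/(8,\varepsilon^2)$.

Suppose that the invariant field $t^2$ is integrable along this lift. Then there is an $f\in(W/8)\ps{t}$ with $f\equiv t^2\bmod2$ such that $t+\varepsilon f$ commutes with $\sigma$ and $\tau$. In other words,
$$f\circ\sigma=\sigma'f,\qquad f\circ\tau=\tau'f.$$
Since $\sigma(0)=0$ and $\sigma'(0)=-1$, the first equation gives $2f(0)=0$. So $4$ divides $f(0)$.

Let $z$ be a root of the Eisenstein polynomial $uX^2-2X+2$. Then $\mathcal{O}=W[z]$ is a discrete valuation ring in which $z$ has valuation $1$ and $2$ has valuation $2$. We have $\tau(z)=z$ and $\tau'(z)=(2u-1)/(uz-1)^2=-1$, so the second equation gives $2f(z)=0$ in $\mathcal{O}/8$. But $f(z)\equiv z^2\bmod2z$. Hence $2f(z)$ has valuation $4$, whereas $8$ has valuation $6$. This is a contradiction.
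\end{proof}

\section{The pro-representable cases}\label{positive}

\begin{se}[$q=1$ or $G\neq P$]
Every invariant field is a trace, by Lemma \ref{fields}(i). So $D_\rho$ and $D_\rho/p$ are pro-representable by Propositions \ref{criterion} and \ref{trace}. \qed
\end{se}

For the remaining groups we need one fact about matrices.

\begin{lem}\label{commute}
Suppose that $G=P$. Let $r$ be a lift to $A$ by homographies, and let $M_g$ be a matrix for $r_g$ that reduces to $\big(\begin{smallmatrix}1&0\\u_g&1\end{smallmatrix}\big)$. If $p$ is odd, or $2=0$ in $A$, or $q\geq8$, then the matrices $M_g$ commute with each other.
\end{lem}

\begin{proof}
As $G$ is abelian, $M_gM_h=\lambda M_hM_g$ with $\lambda\in1+\m_A$, and determinants give $\lambda^2=1$. If $p$ is odd, then $\lambda+1$ is a unit, so $\lambda=1$.

Let $p=2$. For $g\neq1$, the matrix $M_g^2$ is scalar, and hence so is $(\tr M_g)M_g$, by Cayley--Hamilton. The lower left entry of $M_g$ is a unit, so $\tr M_g=0$. If $g$ and $h$ are distinct and nontrivial, then $M_g$, $M_h$ and $M_gM_h$ therefore all have trace zero. Taking adjugates reverses products and negates matrices of trace zero, so
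$$M_hM_g=-M_gM_h.$$
This settles the case where $2=0$ in $A$. If $q\geq8$, choose independent elements $g,h,l\in G$. Then $M_g$ anticommutes with $M_h$ and $M_l$, so it commutes with $M_hM_l$. It also anticommutes with $M_hM_l$, which is a multiple of $M_{hl}$. These matrices are invertible, so again $2=0$ in $A$.
\end{proof}

\begin{se}[$G=P$ and $q>2$]\label{pgroup}
Let $r$ be a lift to $A$. If $q=4$, assume that $A$ is a $k$-algebra, since in that case only $D_\rho/2$ is claimed to be pro-representable. By Lemma \ref{fields}(ii) and Propositions \ref{criterion} and \ref{trace}, it suffices to show that $t^2$ is integrable along $r$.

By Lemmas \ref{linear} and \ref{commute}, we may assume that $r$ is given by commuting matrices $M_g$ as above. Fix $h\neq1$ in $G$. For $\varepsilon\in\m_A$, the matrix
$$\id-\varepsilon(M_h-\id)\equiv\begin{pmatrix}1&0\\-\varepsilon u_h&1\end{pmatrix}\pmod{\varepsilon\m_A}$$
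commutes with every $M_g$. Its homography lies in $Z(r)$ and is congruent to $t+\varepsilon u_ht^2$ modulo $\varepsilon\m_A$. Since $u_h\neq0$, the field $t^2$ is integrable along $r$. \qed
\end{se}

The cases not covered here are $G=P$ with $q=2$, and, for $D_\rho$ only, $G=P$ with $q=4$. These are the cases of Section \ref{negative}, so Theorems \ref{one} and \ref{two} are proved. \qed

\section{Final remarks}

\begin{se}
Our argument shares some matrix algebra with the earlier ones. The determinant argument for odd $p$ in Lemma \ref{commute} is taken from \cite{BC}. Linear combinations of a matrix and the identity, as in \ref{pgroup}, appear there under the name of affine dependence. That $2=0$ in $A$ when $p=2$ and $q\geq8$ is a result of \cite{CM}, with a corrected proof indicated in \cite{BC}.

What has become unnecessary is the determination of the tangent spaces, versal rings and versal families, together with the extensions of the base ring and the comparison of parameters in each family. Section \ref{general} also applies beyond weak ramification: $D_\rho$ is pro-representable whenever $\Theta^G=\Tr\Theta$, and in general only representatives of $\Theta^G/\Tr\Theta$ need to be tested.
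\end{se}

\begin{se}
In \cite{BC}, a conjugating power series is replaced by a homography only over an extension of $A$. The last section of the arXiv version leaves open whether this can be done over $A$ itself, even for $G=\Z/2$. Proposition \ref{trace} shows that it can, in the exceptional cases as well.
\end{se}

\begin{prop}
Let $\rho$ be as in \textup{\ref{normal}}, and let $r,\tilde r$ be equivalent lifts to $A$ by homographies. Then they are conjugate by a homography in $\Gamma_{A,k}$.
\end{prop}

\begin{proof}
Suppose that $\tilde r=\gamma r\gamma^{-1}$ with $\gamma\equiv t\bmod\m_A^n$ and $n\geq1$. Write $\gamma\equiv t+\sum\varepsilon_if_i\bmod\m_A^{n+1}$, where the $\varepsilon_i$ give a basis of $\m_A^n/\m_A^{n+1}$. Modulo $\m_A^{n+1}$, the homography $r_g^{-1}\tilde r_g$ equals $t+\sum\varepsilon_i(f_i^g-f_i)$, so $f_i^g-f_i\in\g$. The component of $f_i$ in $t^2\n$ is therefore invariant, hence a trace. By Proposition \ref{trace}, we can remove these components by multiplying $\gamma$ on the right by an element of $Z(r)$. Then $\gamma$ is a homography modulo $\m_A^{n+1}$. After conjugating $\tilde r$ by a homography in $\Gamma_{A,k}$, we may thus assume that $\gamma\equiv t\bmod\m_A^{n+1}$. In finitely many steps we reach $\gamma=t$.
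\end{proof}

Together with Lemma \ref{linear}, this identifies $D_\rho$, for every weakly ramified $\rho$, with the deformation functor of the projective representation $G\to\mathrm{PGL}_2(k)$ given by \ref{normal}.

\end{document}
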